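# The integral cohomology rings of symmetric groups and their wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cup and transfer products on $\bigoplus_n H^*(\Sigma_n;\mathbb Z)$ at every prime, including on the higher torsion. The same theorem covers all extended powers $E\Sigma_n\times_{\Sigma_n}X^n$. The answer is given by an explicit product on a divided power complex. As an application, we prove an integral form of the Hopf ring presentation of Giusti, Salvatore and Sinha.

## 1. Introduction

### Previous results

Giusti and Sinha [GS] give an integral Fox–Neuwirth cochain complex for $\Sigma_n$. They use it to supply cocycles for the following theorem of [GSS], which concerns the Hopf ring of Strickland and Turner [ST].

> Under the cup product $\cdot$ and the transfer product $\odot$, the Hopf ring $\bigoplus_n H^*(\Sigma_n;\mathbb F_2)$ is generated by the units $1_n$ and classes $\gamma_{\ell,n}\in H^{n(2^\ell-1)}(\Sigma_{n2^\ell})$. The gathered monomials (skyline diagrams) in these classes form a basis.

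This builds on Nakaoka [N] and follows Feshbach's presentation of the individual rings [F]. At odd primes, Mann [Mn] determined the mod $p$ algebras and analysed the integral torsion, and Guerra [G] determined the mod $p$ Hopf ring. Guerra, Salvatore and Sinha [GuSS] treated all extended powers mod $p$.

The integral cohomology *groups* follow from the Bockstein spectral sequence in [CLM, I.4]; see Leary [L] for wreath products. The integral *ring* of $\Sigma_4$ was computed by C. B. Thomas [T1]. For $n\ge p^2$ there is torsion of order $p^2$, so reduction mod $p$ does not detect integral products. I know of no earlier determination of these products for general $n$.

The entrywise "intersection product" of [GS, §4.1] does not determine them, because it is not a cochain map. For $n=3$, the square $[1,0]\cdot[1,0]=[2,0]$ has mod 2 coboundary $[2,1]+[1,2]\ne0$. The theorem of [GSS] does not depend on that product.

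### The model

Fix a prime $p$ and put $R=\mathbb Z_{(p)}$. Complexes are bounded below and free over $R$.

The *Moore complex* of order $p^r$, $r\geq 1$, has two basis elements, a *top* $x$ and a *bottom* $b$, with $dx=p^rb$. A complex is *elementary* if it is a Moore complex or a single copy of $R$. It is *minimal* if it is a direct sum of elementary complexes. We write $\operatorname{Sym}V$ for the free graded-commutative differential graded algebra (dga) on $V$. Its odd elements square to zero, also when $p=2$.

Let $X$ be a space with finitely generated homology in each degree. Put
$$D_nX=E\Sigma_n\times_{\Sigma_n}X^n,\qquad A=\bigoplus_nC_*(D_nX;R),\qquad H=H_*(A;\mathbb F_p).$$
Then $A$ is an $E_\infty$-algebra graded by the *weight* $n$. Let $\Delta,\psi:A\to A\otimes A$ be the diagonal and the transfer, which are dual to $\cdot$ and $\odot$. For $p=2$ we use lower-indexed Dyer–Lashof operations, so $|Q_iu|=2|u|+i$.

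**Definition.** A *frame* is a weight-graded minimal complex $V$ with a chain map $V\to A$ satisfying the following condition.

* For odd $p$, the algebra $H$ is free graded-commutative on the basis of $V$.
* For $p=2$, it is polynomial on the basis of $V$ together with the classes $Q_1^kv$, where $k\ge1$ and $v$ is a basis element of odd degree.

Put $S=\operatorname{Sym}V$. Let $I=0$ if $p$ is odd. If $p=2$, let $I\subset H$ be the ideal generated by all $u^2$ and $Q_1u$ with $|u|$ odd. By the Cartan formula, $I$ is generated by the classes $v^2$ and $Q_1^kv$ with $v$ an odd basis element. So for every $p$ there is a quotient map
$$\bar\sigma:H\to H/I=S/p .$$

A frame is *standard* if $V=K\oplus V_1$, where $K\to C_*(X;R)$ is an equivalence and $V_1$ is a sum of Moore complexes of order $p$ whose tops are $\psi$-primitive in $H$. The usual Dyer–Lashof generators form a standard frame (§5).

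Given a standard frame, define a dga map $f:S\to S\otimes S$ as follows.

* On $K$, it is any chain map $K\to K\otimes K$ representing the diagonal of $X$.
* On a top $x$ of $V_1$, it is any homogeneous lift of $(\bar\sigma\otimes\bar\sigma)\Delta x$.
* On the corresponding bottom $b$, it is $f(b)=p^{-1}df(x)$.

Let $\Gamma$ be the graded $R$-dual of $S$. Give it the product $\cdot$ dual to $f$. Give it also the divided power product $\odot$, dual to the coproduct for which $V$ is primitive.

**Theorem A.** *There is a chain map $\sigma:A\to S$ inducing $\bar\sigma$ such that*
$$\sigma^*:H^*(\Gamma)\longrightarrow\bigoplus_nH^*(D_nX;\mathbb Z_{(p)})$$
*is split injective and preserves $\cdot$ and $\odot$.*

1. *If $p$ is odd, $\sigma^*$ is an isomorphism. The same holds with coefficients in $\mathbb Z/p^r$.*
2. *Let $p=2$, and let $\beta_{\mathbb Z}$ be the integral Bockstein. Every class has the form $\sigma^*\alpha+\beta_{\mathbb Z}u$, with $u$ a mod 2 class. This class vanishes exactly when $u=\bar\sigma^*u'+Sq^1u''$ and $\alpha=\beta_{\mathbb Z}u'$ for some $u'\in\Gamma/2$ and some $u''$. For either product $\circ$,*
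$$(\sigma^*\alpha+\beta_{\mathbb Z}u)\circ(\sigma^*\alpha'+\beta_{\mathbb Z}v)=\sigma^*(\alpha\circ\alpha')+\beta_{\mathbb Z}\big(u\circ\bar\alpha'+\bar\alpha\circ v+u\circ Sq^1v\big),$$
*where $\bar\alpha$ is the mod 2 reduction of $\sigma^*\alpha$.*

The products inside $\beta_{\mathbb Z}$ are the known mod 2 products. Taking $X=BG$ and all primes, the theorem determines the ring $H^*(G\wr\Sigma_n;\mathbb Z)$ for finite $G$ from the chain homotopy class of the diagonal of $BG$. For $G=1$ it determines the ring $H^*(\Sigma_n;\mathbb Z)$.

Like the skyline basis, the answer is a multiplication rule, and we do not give minimal presentations of the individual rings. The product $\cdot$ on $\Gamma$ need not be associative before passing to cohomology.

### Symmetric groups at the prime 2

When $X$ is a point and $p=2$, the model has the following closed form, proved in §6. Use symbols $y_a$ indexed by sequences $a=(a_0,\dots,a_{k-1})\in\mathbb N^k$. The symbol $y_a$ has weight $2^k$ and degree $\sum a_i(2^k-2^i)$.

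The algebra $S$ is free graded-commutative on a cycle $t=y_\emptyset$ and on the tops and bottoms in
$$dy_{(2i)}=2y_{(2i-1)}\quad(i\ge1),\qquad dy_{(a_0,a_1,a_2,\dots)}=2y_{(a_0-1,a_1+1,a_2,\dots)}\quad(k\ge2,\ a_0\ge2,\ a_1\text{ even}).\tag{1}$$
In $S$, interpret $y_{(0,a)}$ as $y_a^2$, and interpret $y_{(1,a_1,\dots)}$ as $0$ when $k\ge2$ and $a_1$ is even. For $t$ and for every top,
$$f(y_a)=\sum_{a'+a''=a}y_{a'}\otimes y_{a''}.\tag{2}$$

This gives an integral counterpart of the theorem of [GSS].

**Theorem B.** *There are classes $c_{\ell,n}\in H^{2n(2^\ell-1)}(\Sigma_{n2^\ell};\mathbb Z_{(2)})$ reducing to $\gamma_{\ell,n}^2$ with the following properties.*

1. *The restriction of $c_{\ell,n}$ to $\Sigma_u\times\Sigma_v$ is $c_{\ell,i}\times c_{\ell,j}$ if $(u,v)=(i2^\ell,j2^\ell)$, and is zero otherwise. Also $c_{\ell,i}\odot c_{\ell,j}=\binom{i+j}{i}c_{\ell,i+j}$.*
2. *For $a\in\mathbb N^k$ with $a_0\ge1$, put $B(a,n)=\prod_ic_{k-i,n2^i}^{\,a_i}$. The subgroup generated by the $c_{\ell,n}$ and the units under both products is the direct sum of the cyclic $\mathbb Z_{(2)}$-modules generated by the gathered monomials*
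$$B(a^1,n_1)\odot\dots\odot B(a^s,n_s)\odot1_m\qquad(a^1,\dots,a^s\text{ distinct}).$$
*For $s\ge1$, the order of this monomial is the 2-part of $2\gcd(n_1,\dots,n_s)$.*

The use of elementary complexes follows Cartan [C]. Our main tool is the Pontryagin power of E. Thomas [T2], whose homology version was used by Madsen [M2]. The key new step is Proposition 4.3: the projection $\sigma$ commutes with Pontryagin powers, even at $p=2$.

## 2. Conventions

On homology with coefficients in $\mathbb Z/p^r$ we use the following maps:

* $\rho$ is reduction to $\mathbb Z/p^{r-1}$, and a bar denotes reduction to $\mathbb F_p$;
* $\iota$ is induced by $p:\mathbb Z/p^r\to\mathbb Z/p^{r+1}$;
* $\beta$ is the Bockstein induced by $d/p^r$, again with values mod $p^r$.

The coefficient sequences show that $\bar x=0$ if and only if $x\in\operatorname{im}\iota$. They also show that the kernel of $\rho$ on classes mod $p^{r+1}$ is $\iota^rH_*(-;\mathbb F_p)$, and that $\iota\beta=0$ on mod $p$ classes. Finally $\iota\rho=p$.

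We use two elementary facts.

**(E1)** Homotopy classes of maps from a Moore complex of order $p^r$ to a complex $B$ correspond to classes in $H_*(B;\mathbb Z/p^r)$, by evaluation on the top.

**(E2)** If $\langle x,b\rangle$ and $\langle x',b'\rangle$ have orders $p^r\le p^{r'}$, their tensor product is the sum of two Moore complexes of order $p^r$. The tops are $x\otimes x'$ and $x\otimes b'$.

Say that a complex *has order $p$* if it is a sum of Moore complexes of order $p$. By (E1), a map out of such a complex is null-homotopic if it is zero on mod $p$ homology. By (E2), its tensor product with a minimal complex again has order $p$.

Let $\pi=\langle T\rangle$ be cyclic of order $p$, let $N=\sum_{i<p} T^i$, and let $W$ be the standard free resolution with basis $e_0,e_1,\dots$. Put $\mathcal DB=W\otimes_\pi B^{\otimes p}$, where $\pi$ acts with Koszul signs. We write elements of $B^{\otimes p}$ as words, and normalise so that
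$$d(e_1u)=e_0(T-1)u-e_1du,\qquad d(e_2u)=e_1Nu+e_2du.$$
The functor $\mathcal D$ preserves chain homotopy [May, §1]. The diagonal of $W$ gives a map $\delta:\mathcal D(B\otimes B')\to\mathcal DB\otimes\mathcal DB'$. For $u\in B^{\otimes p}$ and $v\in B'^{\otimes p}$ it satisfies
$$\delta(e_0(u\otimes v))=e_0u\otimes e_0v,\qquad\delta(e_1(u\otimes v))=e_1u\otimes e_0Tv+(-1)^{|u|}e_0u\otimes e_1v.$$

An $E_\infty$-algebra $A$ with product $\mu$ has a structure map $\theta:\mathcal DA\to A$, natural up to homotopy. It extends the $p$-fold product, factors through the $\Sigma_p$-homotopy orbits, and satisfies $\theta\,\mathcal D\mu\simeq\mu(\theta\otimes\theta)\delta$. For $p=2$, the operations $Q_iu=\theta(e_iuu)$ are additive and satisfy
$$Q_1(uv)=Q_1u\cdot v^2+u^2Q_1v,\qquad\beta Q_iu=(|u|+i-1)Q_{i-1}u.\tag{3}$$
For these facts see [May, §2] and [CLM, I.1].

## 3. Pontryagin powers

Put $L=\sum_{k=1}^{p-1}(1+T+\dots+T^{k-1})$, so that $(T-1)L=N-p$. For a chain $x$ with $dx=p^rb$, set
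$$u=(dx)x^{p-1},\qquad\widetilde P(x)=e_0x^p-e_1Lu.$$
If $p$ is odd or $|x|$ is even, then $d(x^p)=Nu$, and so
$$d\widetilde P(x)=p\,e_0u+e_1L\,du.\tag{4}$$
If $p=2$ and $|x|$ is odd, then $d\widetilde P(x)=2e_0(u-Tu)+e_1du$.

Since $p^r\mid u$ and $p^{2r}\mid du$, the chain $\widetilde P(x)$ is always a cycle mod $p^{r+1}$. By (E1) and the homotopy invariance of $\mathcal D$, we obtain a natural operation on $E_\infty$-algebras,
$$P=\theta\widetilde P:H_m(A;\mathbb Z/p^r)\to H_{pm}(A;\mathbb Z/p^{r+1}).$$
In a strictly commutative dga, $P$ takes the $p$th power of a representative.

**Lemma 3.1.** *Let $x,y$ be classes mod $p^r$. Put $\epsilon=1$ if $p=2$, and $\epsilon=0$ otherwise.*

(a) *$\rho Px=x^p$. If $r\ge2$, then $P\rho x=x^p$. Also $P\iota x=p^{p-1}\iota Px$.*

(b) *If $|x|=|y|$ is even, then*
$$P(x+y)=Px+Py+\iota\sum_{0<k<p}\tfrac1p\tbinom pkx^ky^{p-k}.$$

(c) *If $|x|$ is even, then $\rho\beta Px=x^{p-1}\beta x+\epsilon\,\iota^{r-1}Q_1(\overline{\beta x})$.*

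(d) *If $|x|\equiv|y|\pmod 2$, then*
$$P(xy)=\pm Px\cdot Py+\epsilon\,\iota^r\big(\bar x\,\overline{\beta x}\,Q_1\bar y+Q_1\bar x\cdot\bar y\,\overline{\beta y}\big).$$
*The sign is $+$ when the degrees are even.*

Part (c) refines May's formula for higher Bocksteins [May, §6].

*Proof.* Part (a) follows from the formula for $\widetilde P$, which is homogeneous of degree $p$ and does not depend on $r$.

For the other parts we work in the universal examples $M=\langle x,b\rangle$ and $M'=\langle y,c\rangle$, both of order $p^r$. Let $F_j\subset M^{\otimes p}$ be spanned by the words with $j$ letters $b$. The differential of $M$ vanishes mod $p$, so
$$H_*(\mathcal DM;\mathbb F_p)=\bigoplus_jH_*(\pi;F_j/p).$$
For $0<j<p$, the module $F_j$ is free over $R[\pi]$.

(b) The words involving both $M$ and $M'$ span a free $\pi$-complex $Z$, which is a summand of $(M\oplus M')^{\otimes p}$. Hence $W\otimes_\pi Z\to Z_\pi$ is an equivalence. It sends $\widetilde P(x+y)-\widetilde Px-\widetilde Py$ to $p\sum w$, where $w$ runs over orbit representatives of the mixed words in $x$ and $y$. So this difference represents $\iota\sum e_0w$. Now apply $\theta$.

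(c) By (4), $\beta\widetilde Px$ is represented by $e_0bx^{p-1}+p^{r-1}\xi$ with $\xi\in e_1F_2$. The first term is a cycle mod $p^r$, so $\xi$ is a cycle mod $p$. For odd $p$ its class lies in $H_1(\pi;F_2/p)=0$. For $p=2$ we have $\xi=-e_1bb$.

(d) Choose the Koszul sign so that the terms $e_0x^p\otimes e_0y^p$ cancel. Then
$$\delta\widetilde P(x\otimes y)\mp\widetilde Px\otimes\widetilde Py\equiv p^r\xi\pmod{p^{r+1}},$$
where each term of $\xi$ has total $W$-degree one and exactly one letter $b$ or $c$. The left side is a cycle mod $p^{r+1}$, so $\xi$ is a cycle mod $p$. Since $F_1$ is free of rank one, the class of $\xi$ is a linear combination of
$$e_0bx^{p-1}\otimes e_1y^p\qquad\text{and}\qquad e_1x^p\otimes e_0cy^{p-1}.$$

Let $p$ be odd. If the degrees are odd, both classes map to zero in $H_*(A;\mathbb F_p)$, because $\bar x^2=\bar y^2=0$. If the degrees are even, they map to zero because $\theta(e_1x^p)$ and $\theta(e_1y^p)$ come from $H_1(\Sigma_p;\mathbb F_p)=0$.

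For $p=2$, the formula for $\delta$ gives, mod $2^{r+1}$,
$$\delta\widetilde P(x\otimes y)\equiv\pm e_0xx\otimes e_0yy+2^r\big(e_1bx\otimes e_0yy+e_0xx\otimes e_1cy+e_0bx\otimes e_1yy+e_1xx\otimes e_0yc\big).$$
The first three terms are $\pm\widetilde Px\otimes\widetilde Py$. The last two give the stated correction. ∎

**Lemma 3.2.** *Let $p=2$, and let $z$ be an odd-degree class with coefficients in $R$ or $\mathbb Z/2^r$. Then $z^2$ is the image of the integral Bockstein of $Q_1\bar z$.*

*Proof.* If $dz=2^rc$, then
$$d(e_1zz-2^re_2zc)=-2\big(e_0zz+2^re_1cz+2^{2r-1}e_2cc\big).$$
The bracket is congruent to $e_0zz$ mod $2^r$, and equals it if $c=0$. The sign is immaterial, since integral Bocksteins are killed by 2. ∎

## 4. The commutative model

In this section $A$ is any weight-graded $E_\infty$-algebra with a frame $V$, whose homology is finitely generated in each weight and degree.

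### Construction of $\sigma$

For odd $p$ put $V^\sharp=0$. For $p=2$, let $V^\sharp$ have one Moore complex of order 2 for each odd-degree polynomial generator $z$ of $H$. Map it to $A$ by the class $Q_1z$. By (3), its bottom maps to $z^2$ mod 2. Put
$$U=\operatorname{Sym}(V\oplus V^\sharp)=S\oplus J,$$
where $J$ is the ideal generated by $V^\sharp$.

For each elementary summand $E$ of $V\oplus V^\sharp$ we define a chain map $\varphi:\operatorname{Sym}E\to A$. It sends $1$ to the unit, and for $n\ge1$ it is given as follows.

**Type 1: $E=Rg$.** Send $g^n$ to the $n$th power of the integral class of $g$. If $|g|$ is odd, only $n=1$ occurs.

**Type 2: $dz=p^rc$ with $|z|$ odd.** Then $\operatorname{Sym}^nE=E\cdot c^{n-1}$ is a Moore complex of order $p^r$. Map it by the product of $E\to A$ with the integral class $c^{n-1}$.

**Type 3: $dx=p^rb$ with $|x|$ even.** Write $n=p^jn'$ with $p\nmid n'$. Then $\operatorname{Sym}^nE$ is a Moore complex of order $p^{r+j}$, with top $x^n$ and bottom $n'x^{n-1}b$. Map it by the class $w_j^{n'}$, where
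$$w_j=P^jx\in H_*(A;\mathbb Z/p^{r+j}).$$

The complex $U$ is a direct sum of finite tensor products of the complexes $\operatorname{Sym}^nE$. Multiplying the maps above defines $\varphi:U\to A$. The summands of $V^\sharp$ have type 2 and order $p$, so $J$ has order $p$.

**Proposition 4.1.** *The map $\varphi$ is a homotopy equivalence. On mod $p$ homology, $\varphi(J)\subset I$ and $\bar\sigma\varphi$ is the identity on $S/p$.*

*Proof.* The monomials of $U$ correspond bijectively to the monomial basis of $H$. For $p=2$ this uses the decomposition $z^{2m+e}=(z^2)^mz^e$, with $e\in\{0,1\}$, for each odd generator $z$.

On each $\operatorname{Sym}^nE$, the map $\varphi$ realises this correspondence mod $p$, with one exception. By Lemma 3.1(a),(c), in type 3 with $p=2$, $r=1$ and $n$ even,
$$\varphi(x^{n-1}b)=x^{n-1}b+x^{n-2}Q_1b .$$
The extra term lies in $I$ and has a smaller exponent of $x$. So $\varphi$ is unitriangular on mod $p$ homology, and the last two assertions hold. By Nakayama's lemma $\varphi$ is a quasi-isomorphism, hence a homotopy equivalence. ∎

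Let $\sigma:A\to S$ be a homotopy inverse of $\varphi$ followed by the projection $U\to S$. It induces $\bar\sigma$.

### Products

**Proposition 4.2.** *The maps $\sigma\mu$ and $\mu(\sigma\otimes\sigma)$ from $A\otimes A$ to $S$ are homotopic.*

*Proof.* Precompose with $\varphi\otimes\varphi$. The complement of $S\otimes S$ in $U\otimes U$ has order $p$. Both maps vanish on its mod $p$ homology, because $I$ is an ideal. So both are null-homotopic there, and it remains to treat $S\otimes S$.

Call a map from a minimal complex to $A$ *negligible* if it factors, up to homotopy, through a complex of order $p$ whose mod $p$ homology maps into $I$. By (E1), the term also applies to homology classes. Negligible maps are closed under sums, under precomposition, and under multiplication by arbitrary maps from minimal complexes. They become null-homotopic after composing with $\sigma$.

If $u\in H$ has odd degree, then $Q_1u$ and $\beta Q_1u=u^2$ lie in $I$. Hence the classes $\iota^kQ_1u$ are negligible. So are the integral Bockstein of $Q_1u$ and its reductions.

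It suffices to show that $\mu(\varphi\otimes\varphi)-\varphi\mu$ is negligible on $S\otimes S$. Since $A$ is homotopy associative and commutative, the closure properties reduce this to $\operatorname{Sym}^nE\otimes\operatorname{Sym}^mE$, for a single summand $E$ of $V$ and $n,m\ge1$.

*Type 1.* There is nothing to prove unless $|g|$ is odd. In that case $g^2$ is zero for odd $p$, and is negligible for $p=2$ by Lemma 3.2.

*Type 2.* After removing powers of $c$, we may assume $n=m=1$. By (E2) we need only test $z\otimes c$ and $z\otimes z$. The two maps agree on the first by definition. On the second they differ by $z^2$, which is negligible as in type 1.

*Type 3.* For $n=p^jn'$ we have $\varphi(x^{n-1}b)=w_j^{n'-1}\beta w_j$ mod $p^{r+j}$. Apply Lemma 3.1(a),(c) repeatedly. Whenever $p^i\mid n$ we obtain, in $H_*(A;\mathbb Z/p^{r+i})$,
$$\varphi(x^n)=w_i^{n/p^i},\qquad\varphi(x^{n-1}b)=w_i^{n/p^i-1}\beta w_i+(\text{negligible}).\tag{5}$$
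By symmetry assume $i=v_p(n)\le v_p(m)$. By (E2) we need only test $x^n\otimes x^m$ and $x^n\otimes x^{m-1}b$ mod $p^{r+i}$. Both cases follow from (5), applied to $n$, $m$ and $n+m$. ∎

In particular, $\sigma$ is a ring homomorphism on homology with coefficients in $R$ or $\mathbb Z/p^r$.

### Powers

**Proposition 4.3.** *For every $r\ge1$ and every even-degree class $w\in H_*(A;\mathbb Z/p^r)$, we have $\sigma Pw=P\sigma w$.*

*Proof.* Put $\Omega(w)=\sigma Pw-P\sigma w$, and call $w$ *good* if $\Omega(w)=0$.

*Step 1: $\Omega$ is additive and depends only on $\bar w$.* Additivity follows from Lemma 3.1(b) and Proposition 4.2. Lemma 3.1(a) gives $\rho\Omega=0$, so $p\Omega=\iota\rho\Omega=0$. Therefore
$$\Omega(\iota w)=p^{p-1}\iota\Omega(w)=0 ,$$
which proves the claim. Lemma 3.1(a) also shows that every class that lifts mod $p^{r+1}$ is good. This includes all reductions of integral classes.

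*Step 2: a product of good even classes $w,w'$ is good.* By Lemma 3.1(d), we need only show that $\sigma$ kills the correction terms for $p=2$.

Represent $\sigma w$ by $Y\in S$ with $dY=2^rB$. The element $B$ is an odd cycle, so $B^2=0$ and $YB$ is an integral cycle. By (3), $Q_1\bar w'=\beta Q_2\bar w'$. Hence
$$\bar\sigma\big(\bar w\,\overline{\beta w}\,Q_1\bar w'\big)=\beta\big(\overline{YB}\cdot\bar\sigma Q_2\bar w'\big),$$
and $\iota^r$ kills this class. The other correction term is symmetric.

*Step 3: a product of two odd classes $w,w'$ is good.* The correction terms in Lemma 3.1(d) lie in $\iota^rI$, so $\sigma$ kills them.

Odd elements of $S$ square to zero, so $\rho\sigma Pw=(\sigma w)^p=0$. Thus $\sigma Pw$ lies in the image of $\iota^r$, and so does $\sigma Pw'$. Their product has a representative divisible by $p^{2r}$, so it vanishes mod $p^{r+1}$. Hence $\sigma P(ww')=0$. Also $P(\sigma w\cdot\sigma w')=0$, because it is represented by the $p$th power of a product of two odd elements of $S$.

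*Step 4: every even class is good.* In type 3, each $w_j$ is good, because $\sigma w_j=[x^{p^j}]$ for all $j$. By Steps 1 and 2, the classes $\varphi(x^n)$ and all their reductions are good.

By additivity we may assume that $w$ comes from one summand $E_1\otimes\dots\otimes E_k$ of $U$, where each $E_i$ is one of the elementary complexes $\operatorname{Sym}^nE$.

Suppose some $E_i$ is a Moore complex of order less than $p^r$. By (E2), the summand is a sum of Moore complexes of order less than $p^r$. In a cycle mod $p^r$, the coefficient of each top is then divisible by $p$. So $\bar w$ is the reduction of an integral class, and $w$ is good by Step 1.

Otherwise all the differentials vanish mod $p^r$. Then $w$ is a linear combination of products of images of basis elements of the $E_i$. Each even factor is the reduction of an integral class or of some $\varphi(x^n)$, so it is good. The odd factors can be grouped in pairs. Steps 2 and 3 finish the proof. ∎

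### Maps

**Theorem 4.4.** *Let $F:A\to A'$ be an $E_\infty$-map between framed algebras. Let $f:S\to S'$ be any dga map whose restriction to $V$ is homotopic to the composite $V\to A\to A'\to S'$. Then $\sigma'F\simeq f\sigma$.*

*Proof.* Precompose with $\varphi$. The ideal $I$ is defined by natural operations, so $F(I)\subset I'$. Thus both maps vanish on the mod $p$ homology of $J$, and so both are null-homotopic on $J$.

Now consider $S$. By Proposition 4.2, $\sigma'F$ is multiplicative up to homotopy. So it suffices to compare $\sigma'F\varphi$ with $f$ on each $\operatorname{Sym}^nE$. In types 1 and 2 they agree by multiplicativity and the hypothesis on $V$. In type 3, naturality of $P$ and Proposition 4.3 give
$$\sigma'F\big((P^jx)^{n'}\big)=\big(P^j[f(x)]\big)^{n'}=[f(x)^n]=[f(x^n)]$$
mod $p^{r+j}$. By (E1) the two maps are homotopic. ∎

## 5. Proof of Theorem A

**Standard frames exist.** Choose a minimal complex $K\simeq C_*(X;R)$. We use [CLM, I.4.1], which describes $H$ as a free commutative algebra on admissible Dyer–Lashof operations applied to the basis of $K$.

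For odd $p$, the generators of weight greater than one occur in pairs $Q^sz,\ \beta Q^sz$. Indeed, the admissibility condition and the excess condition $2s>|z|$ do not involve the outermost Bockstein. By (E1) these pairs define $V_1\to A$.

For $p=2$, the polynomial generators are $Q_{i_1}\cdots Q_{i_k}\kappa$, where $1\le i_1\le\dots\le i_k$ and $\kappa$ is a basis element of $K$. Write a generator with $k\ge1$ as $Q_iz$. Take as tops those with $i\ge2$ and $i+|z|$ even. If $i+|z|$ is odd, then $Q_{i+1}z$ is also a generator, since $|z|\equiv i_2\pmod 2$ when $k\ge2$. By (3), these $Q_iz$ are exactly the bottoms. The remaining generators are the $Q_1z$ with $z$ an odd generator, as the definition of a frame requires.

The algebra $A$ is the free $E_\infty$-algebra on $K$. The transfer $\psi$ is the $E_\infty$-map induced by the diagonal $K\to K\oplus K$ [BMMS, II §1]. So $K$ is $\psi$-primitive, and by the Cartan formula every iterated Dyer–Lashof operation on $K$ is $\psi$-primitive. The frame is therefore standard.

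**The products.** Take any standard frame $V$. Then $V\oplus V$ is a frame for $A\otimes A$, with associated maps $\varphi\otimes\varphi$ and $\sigma\otimes\sigma$.

The map $\Delta$ is an $E_\infty$-map, being induced by the diagonal of an $E_\infty$-space. The map $f$ of §1 satisfies the hypothesis of Theorem 4.4: on $K$ by definition, and on $V_1$ by (E1). Hence
$$(\sigma\otimes\sigma)\Delta\simeq f\sigma.$$
The same argument applies to $\psi$ and the coproduct on $S$ for which $V$ is primitive. Dualising shows that $\sigma^*$ preserves both products. It is split by the dual of $\varphi|_S$. For odd $p$ we have $J=0$, which proves (1).

For $p=2$, the equivalence $A\simeq S\oplus J$ splits integral and mod 2 cohomology compatibly with $\beta_{\mathbb Z}$. Since $J$ has order 2, the map
$$\beta_{\mathbb Z}:H^*(J;\mathbb F_2)\to H^{*+1}(J;R)$$
is onto with kernel $\operatorname{im}Sq^1$. This gives the description of the classes and of the relations between them.

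Both products are induced by cochain pairings. So $\beta_{\mathbb Z}u\circ\eta=\beta_{\mathbb Z}(u\circ\bar\eta)$ for every integral class $\eta$, and likewise with the factors reversed. The product formula in (2) follows. ∎

## 6. Symmetric groups at the prime 2

### Proof of formulas (1) and (2)

Let $X$ be a point, with homology class $t$. Let $L_k\subset H$ be spanned by all $Q_{i_1}\cdots Q_{i_k}t$ with $i_j\ge0$. By Madsen's theorem ([M1]; [CLM, I.3]), $L_k$ is a subcoalgebra for $\Delta$, and its dual is polynomial on generators $d_{k,i}$ of degree $2^k-2^i$, for $0\le i<k$.

Let $y_a\in L_k$ be the basis dual to the monomials $\prod d_{k,i}^{a_i}$. Then $y_a$ is $\psi$-primitive, and
$$\Delta y_a=\sum_{a'+a''=a}y_{a'}\otimes y_{a''}.$$

In positive degrees below $2^k$, the only monomials in $L_k^*$ are the generators. This determines the duals of $Q_0$, $Q_1$ and $\beta$.

* The dual of $Q_0:L_{k-1}\to L_k$ is a surjective ring map that halves degrees. So it sends $d_{k,0}$ to $0$, and $d_{k,i}$ to $d_{k-1,i-1}$ for $i\geq1$. Hence $y_{(0,a)}=y_a^2$.

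* The dual of $Q_1:L_{k-1}\to L_k$ is a nonzero derivation over this ring map, and it vanishes in even degrees. For $k\ge2$ it therefore sends $d_{k,0}$ to $d_{k-1,0}$. Hence
$$Q_1y_{(a_1+1,a_2,\dots)}=y_{(1,a_1,a_2,\dots)}.$$

* For $k\ge2$, (3) gives $\beta Q_1^kt\ne0$. So the derivation dual to $\beta$ sends $d_{k,1}$ to $d_{k,0}$. It kills $d_{k,0}$ because $\beta^2=0$, and it kills the other generators for degree reasons. Hence, for $a_0\ge1$,
$$\beta y_{(a_0,a_1,\dots)}=(a_1+1)\,y_{(a_0-1,a_1+1,\dots)}.$$
For $k=1$, (3) gives $\beta y_{(2i)}=y_{(2i-1)}$.

The $y_a$ with $a_0\ge1$ form a basis of $L_k/Q_0L_{k-1}$. So, together with $t$, they are polynomial generators of $H$. Apart from $t$, those not appearing in (1) are the $y_{(1,a_1,\dots)}$ with $k\geq2$ and $a_1$ even. These are exactly the classes $Q_1z$ with $z$ an odd generator.

Thus $t$ and the pairs in (1) form a standard frame, and (2) is an allowed choice of $f$. ∎

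### Proof of Theorem B

Write $m^*$ for the element dual to a monomial $m$ in the monomial basis. The class $\gamma_{\ell,n}$ of [GSS] is dual to $(Q_1^\ell t)^n$ in the Dyer–Lashof monomial basis. It therefore equals $(y_{(1,0,\dots,0)}^n)^*$, where the index has $\ell$ entries. The change of generators does not affect this dual class, because $L_k$ has dimension at most one in each degree below $2^k$.

Let $\mathcal Y$ consist of $t$ and the tops $y_{2a}$ with $a_0\ge1$. Let $q:S\to R[\mathcal Y]$ kill all other generators. Since $qd=0$, the element $m^*\in\Gamma$ is a cocycle for every monomial
$$m=t^{n_0}\prod_i y_{2a^i}^{n_i}$$
in $\mathcal Y$. It is dual to the top cell of its own summand of $S$. That summand is a tensor product of Moore complexes of orders $2^{1+v_2(n_i)}$, for $i\ge1$. So the classes $m^*$ generate a direct sum of cyclic modules. By (E2), when $m$ is not a power of $t$, the order of $m^*$ is the least of these orders.

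The span of the $m^*$ is closed under the divided power product $\odot$. To see that it is closed under $\cdot$, consider the ring map $(q\otimes q)f$. It kills the bottoms because $qd=0$. By (2) it kills every top whose index has an odd entry. So it factors through $q$, which proves closure.

Let $y_a,y_{a'}\in\mathcal Y\setminus\{t\}$ have indices of lengths $k$ and $k-j$. Then
$$(y_a^n)^*\cdot(y_{a'}^{\,n2^j})^*=\big(y_{a+(0^j,a')}^{\,n}\big)^*.\tag{6}$$
Indeed, a term of $f(y_e)$ of the form (power of $y_a$)$\,\otimes\,$(power of $y_{a'}$) requires $e=(0^i,a)+(0^{i+j},a')$. The condition $e_0\ge1$ forces $i=0$, and the term then occurs with coefficient one.

Put $c_{\ell,n}=\sigma^*(y_{(2,0,\dots,0)}^n)^*$. The argument for (6), carried out in $H$, shows that this class reduces to $\gamma_{\ell,n}^2$. By (6),
$$B(a,n)=\sigma^*(y_{2a}^n)^*.$$
So the gathered monomials are exactly the classes $\sigma^*m^*$, which proves part 2.

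In part 1, the formula for $\odot$ is the divided power rule. The restriction formula follows from Proposition 4.2, since restriction to $\Sigma_u\times\Sigma_v$ is dual to $\mu$. ∎

### Two examples

Put $x_i=y_{(2i)}$ and $b_i=y_{(2i-1)}$, with $x_0=t^2$ and $b_0=0$. Then
$$f(x_n)=\sum_{i+j=n}x_i\otimes x_j+\sum_{i+j=n+1}b_i\otimes b_j,\qquad f(b_n)=\sum_{i+j=n}(b_i\otimes x_j+x_j\otimes b_i).$$

In $H^4(\Sigma_4;\mathbb Z_{(2)})$ this gives
$$(c_{1,1}\odot1_2)^2=c_{1,1}^2\odot1_2+2c_{1,2}.$$
The last term is nonzero, and it is invisible mod 2.

The model also multiplies odd-degree higher torsion, which lies outside Theorem B. For $1\le i<j$, the cocycle
$$(x_ib_ix_j^2)^*-(x_i^2x_jb_j)^*$$
defines a class $\tau_{i,j}\in H^{4i+4j-1}(\Sigma_8;\mathbb Z_{(2)})$ of order 4. To multiply it by $c_{1,4}=\sigma^*(x_1^4)^*$, collect the terms of $f$ whose second factor is a power of $x_1$. These send $x_n$ to $x_{n-1}$ and $b_n$ to $b_{n-1}$. For a generator of weight greater than 2, the first factor is again such a generator, so it does not contribute. Hence
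$$\tau_{i,j}\cdot c_{1,4}=\tau_{i+1,j+1}.$$

## References

* [BMMS] R. Bruner, J. P. May, J. McClure, M. Steinberger, *$H_\infty$ ring spectra and their applications*, Lecture Notes in Math. 1176 (1986).
* [C] H. Cartan, *Algèbres d'Eilenberg–Mac Lane et homotopie*, Séminaire Henri Cartan 7 (1954/55).
* [CLM] F. Cohen, T. Lada, J. P. May, *The homology of iterated loop spaces*, Lecture Notes in Math. 533 (1976).
* [F] M. Feshbach, The mod 2 cohomology rings of the symmetric groups and invariants, *Topology* 41 (2002).
* [GS] C. Giusti, D. Sinha, Fox–Neuwirth cell structures and the cohomology of symmetric groups, arXiv:1110.4137.
* [GSS] C. Giusti, P. Salvatore, D. Sinha, The mod-two cohomology rings of symmetric groups, *J. Topology* 5 (2012).
* [G] L. Guerra, Hopf ring structure on the mod $p$ cohomology of symmetric groups, *Algebr. Geom. Topol.* 17 (2017).
* [GuSS] L. Guerra, P. Salvatore, D. Sinha, Cohomology rings of extended powers and of free infinite loop spaces, arXiv:2304.06435.
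* [L] I. Leary, On the integral cohomology of wreath products, *J. Algebra* 198 (1997).
* [M1] I. Madsen, On the action of the Dyer–Lashof algebra in $H_*(G)$, *Pacific J. Math.* 60 (1975).
* [M2] I. Madsen, Higher torsion in $SG$ and $BSG$, *Math. Z.* 143 (1975).
* [Mn] B. Mann, The cohomology of the symmetric groups, *Trans. Amer. Math. Soc.* 242 (1978).
* [May] J. P. May, A general algebraic approach to Steenrod operations, in Lecture Notes in Math. 168 (1970).
* [N] M. Nakaoka, Homology of the infinite symmetric group, *Ann. of Math.* 73 (1961).
* [ST] N. Strickland, P. Turner, Rational Morava $E$-theory and $DS^0$, *Topology* 36 (1997).
* [T1] C. B. Thomas, The integral cohomology ring of $S_4$, *Mathematika* 21 (1974).
* [T2] E. Thomas, *The generalized Pontrjagin cohomology operations and rings with divided powers*, Mem. Amer. Math. Soc. 27 (1957).
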